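\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\far}{\Phi_{\mathrm{far}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\begin{abstract}
We consider the fully parabolic Keller--Segel system with quadratic diffusion on $\R^3$, with no confining potential and no degradation of the signal. We prove that every bounded weak solution of finite mass converges, up to translations, to the explicit compactly supported stationary state of that mass. The mass, the coupling strength and the relaxation time are arbitrary, and no symmetry or moment condition is imposed.

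The main task is to show that the population neither splits nor loses mass at infinity. This is done with an effective density, which accounts for the drag that the lagging signal exerts on moving aggregates, and with a first moment that is truncated along planes carrying little mass.
\end{abstract}

\title[Convergence to equilibrium without confinement]{Global convergence to equilibrium in an unconfined parabolic--parabolic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The system and its gradient flow structure}
The subject of this paper is the long-time behaviour of solutions on $[0,\infty)\times\R^3$ to
\begin{align}
\partial_tu&=\dv\big(u\nabla[u-\eps v]\big),\label{eq:u}\\
\tau\partial_tv&=\Delta v+\eps u,\label{eq:v}\\
u(0)&=u_0\ge0,\qquad v(0)=v_0.\label{eq:init}
\end{align}
Here $u$ is a density of cells and $v$ is the concentration of a signal that they emit. The coupling strength $\eps$ and the relaxation time $\tau$ are arbitrary positive numbers. Formally, the system is the gradient flow of
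\[
\mathcal H(u,v)=\int_{\R^3}\Big(\frac12u^2+\frac12|\nabla v|^2-\eps uv\Big)\dd x
\]
in the product of the Wasserstein metric for $u$ and the $L^2$ metric, weighted by $\tau$, for $v$.

Zinsl and Matthes \cite{ZM} studied this flow with a uniformly convex confining potential in \eqref{eq:u}, a degradation term $-\kappa v$ in \eqref{eq:v}, and a more general response to the signal. The two additional terms make the uncoupled system contractive, and they proved that exponential convergence to equilibrium persists for small $\eps$. We remove both terms. Nothing then holds the population together except chemotaxis itself, and there is no contractive flow to perturb.

Let $G(x)=1/(4\pi|x|)$. For each mass $M\ge0$ there is the stationary solution
\begin{equation}\label{eq:stat}
U_M(x)=\frac{M\eps^2}{4\pi^2}\,\frac{\sin(\eps|x|)}{|x|}\,\mathbf 1_{\{\eps|x|<\pi\}},\qquad V_M=\eps\,G*U_M .
\end{equation}
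The question is whether it attracts all solutions of mass $M$.

\subsection{The main result}
We assume throughout that
\begin{equation}\label{eq:data}
0\le u_0\in L^1(\R^3)\cap L^\infty(\R^3),\qquad M:=\int u_0>0,\qquad v_0\in W^{1,2}(\R^3)\cap W^{1,\infty}(\R^3).
\end{equation}
A \emph{weak solution} is a distributional solution of \eqref{eq:u}--\eqref{eq:init} such that, for each finite $T$,
\begin{gather*}
0\le u\in C([0,T];L^1)\cap L^\infty((0,T)\times\R^3)\cap L^2(0,T;W^{1,2}),\\
v\in W^{1,2}(0,T;L^2)\cap L^2(0,T;W^{2,2}).
\end{gather*}
If $u_0$ has finite second moment, such a solution is obtained in the usual way by adding a vanishing linear diffusion; compare \cite{Su,IY}. The bounds of Lemma \ref{lem:apriori} are uniform in that approximation, and the dissipation of $\int u\log u$ controls $\nabla u$. Our theorem applies to every weak solution, however it is constructed.

\begin{thm}[Global convergence to equilibrium]\label{thm:main}
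Let $\eps,\tau>0$, and let $(u,v)$ be a weak solution with data satisfying \eqref{eq:data}. Then there are points $z(t)\in\R^3$ such that, as $t\to\infty$,
\begin{gather*}
\|u(t,z(t)+\cdot)-U_M\|_{L^1}+\|u(t,z(t)+\cdot)-U_M\|_{L^\infty}\to0,\\
\|v(t,z(t)+\cdot)-V_M\|_{L^\infty}+\|\nabla v(t,z(t)+\cdot)-\nabla V_M\|_{L^2}\to0 .
\end{gather*}
Moreover $|z(t)|=O(t^{1/3}\log t)$. The convergence of $v$ is never exponential:
\begin{equation}\label{eq:slow}
\liminf_{t\to\infty}\ t^{1/4}\inf_{z\in\R^3}\|\nabla v(t,z+\cdot)-\nabla V_M\|_{L^2}>0 .
\end{equation}
\end{thm}

Thus the whole population ends up in a single aggregate, however it is scattered initially. We do not prove that $z(t)$ converges, and we give no upper bound on the time needed to approach equilibrium. Other diffusion exponents, and the unconfined system with $\kappa>0$, are not covered.

Here is an informal account of the proof, for $\eps=\tau=1$. Two aggregates at distance $L$ attract each other with a force of order $L^{-2}$, so they need a time $L^3$ to meet. The entropy only tells us that the dissipation $D(t)$ is integrable. On such a time interval this permits velocities $D^{1/2}$ almost as large as $L^{-3/2}$, far above the effect we want to detect. Every error that is linear in the velocity must therefore be improved by a factor of about $L^{-1/2}$. There are three such difficulties.

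First, the pressure inside an aggregate is of order one. We remove it by cutting the region under the graph of $u$ into parallel rods, on each of which the total pressure force vanishes. This also shows that a density with small dissipation consists of well separated, nearly symmetric clusters and a dilute remainder.

Second, the signal lags behind a moving cluster and exerts a drag on it. The drag is linear in the velocity and depends on the mass of the cluster, so the centre of mass is not conserved and the virial identity fails. We show that the correct bookkeeping is done by the \emph{effective density}
\[
\nu=u-\tfrac12u\,(u-G*u).
\]
On large scales and on time average, $\nu$ is transported by the Newtonian flux $-u\nabla(u-G*u)$, with no drag term.

Third, $\nu$ has a source of size $D$ whose location is unknown. Its moments must therefore be truncated, which destroys the convexity of the weight. We let a minimization problem choose the truncation at each time. It selects planes near which there is little mass, and the force across those planes is small. The result is a bounded functional that would have to decrease indefinitely if the mass did not concentrate.

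\subsection{Modelling}
The system is a version of the model of Keller and Segel \cite{KS} in which crowding creates the pressure $u^2/2$. The signal is stable on the time scale of interest, and it need not diffuse faster than the cells move. Theorem \ref{thm:main} says that such a population always forms one colony, whose radius $\pi/\eps$ does not depend on the number of cells. The profile \eqref{eq:stat} is also known as the Lane--Emden polytrope of index one.

\subsection{Earlier work}
Global solutions of degenerate fully parabolic systems were constructed by Sugiyama \cite{Su} and by Ishida and Yokota \cite{IY}, and with the gradient flow method by Blanchet and Lauren\c cot \cite{BL} and in \cite{ZM}. The published results known to us on their asymptotics in the whole space are perturbative. They give decay for small data when diffusion does not dominate \cite{Su}, or convergence under confinement and weak coupling \cite{ZM}.

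More is known about the parabolic--elliptic equation, which corresponds to $\tau=0$. Its radial equilibria are unique \cite{LY}; see \cite{DYY} for general kernels. Kim and Yao \cite{KY} proved convergence of radial solutions by comparison of mass functions, a tool that is not available for $\tau>0$. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} showed that all equilibria are radial and proved convergence of general solutions in the plane. They left dimensions $d\ge3$ open, because the escape of mass to infinity could not be excluded. Shu proved confinement for classes of weakly attracting kernels on the line \cite{Shu1} and for radial solutions in the plane \cite{Shu2}. Deng \cite{De} has obtained exponential rates on the line for kernels growing at infinity. Theorem \ref{thm:main} answers the confinement question of \cite{CHVY} for the fully parabolic system with quadratic diffusion in three dimensions.

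Two of our tools have well-known origins. The rod inequality is an infinitesimal form of continuous Steiner symmetrization \cite{Br}. That method was brought to aggregation--diffusion equations in \cite{CHVY} and used for dissipation estimates in \cite{Shu1}. What we add is that long rods are broken up and all directions are averaged. The choice of planes in Section \ref{sec:conv} is modelled on the sliding paraboloids of the Alexandrov--Bakelman--Pucci method \cite{CC}.

\subsection{Outline}
Section \ref{sec:pre} collects a priori bounds and reduces the theorem to a concentration property. Section \ref{sec:static} describes densities with small dissipation. The balance law for $\nu$ is proved in Section \ref{sec:eff}, and Theorem \ref{thm:main} in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and a priori estimates}
The pair $(\tau u,\tau\eps v)(\tau t/\eps^2,x/\eps)$ solves the system with $\eps=\tau=1$, and we assume this normalization from now on. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with a constant that depends only on the solution. Further, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $u(A)=\int_Au$, and $\mathrm d\omega$ is the uniform probability measure on $S^2$. Set
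\begin{gather*}
\Phi=G*u,\qquad \mu=u-\Phi,\qquad e=\tfrac12u\mu,\qquad \nu=u-e,\qquad w=\Phi-v,\\
j=-u\nabla(u-v)=-u\nabla\mu-u\nabla w,\qquad D=\int u|\nabla(u-v)|^2+\int u|\nabla\mu|^2 .
\end{gather*}
Then $\partial_tu+\dv j=0$, and mass is conserved. Let $\bK_s$ be the Fourier multiplier with symbol $e^{-s|\xi|^2}\xi\otimes\xi/|\xi|^2$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
The functions $u,\Phi,\nabla\Phi,\nabla v$ are bounded on $[0,\infty)\times\R^3$, and $u$ is uniformly H\"older continuous on $[1,\infty)\times\R^3$. One has $\int_0^\infty D\dd t<\infty$ and $\|j\|_1+\|j\|_2\lesssim D^{1/2}$. For $t\ge t_0\ge0$,
\begin{equation}\label{eq:duhamel}
\nabla w(t)=e^{(t-t_0)\Delta}\nabla w(t_0)+\int_{t_0}^t\bK_{t-t'}j(t')\dd t' .
\end{equation}
Finally, $\|\nabla w(t)\|_2$ is bounded, and $\|\nabla w(t)\|_2+\|w(t)\|_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
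Let $K$ and $b$ be the suprema of $u$ and $|\nabla v|$ on $[0,T]\times\R^3$. Duhamel's formula gives
\[
b\lesssim1+\int_0^\infty\min\{Ks^{-1/2},Ms^{-2}\}\dd s\lesssim1+K^{2/3}.
\]
Testing \eqref{eq:u} with $u^{p-1}$, $p\ge2$, yields
\[
\frac{\mathrm d}{\mathrm dt}\int u^p+\frac49\int|\nabla u^{(p+1)/2}|^2\le p^2b^2\int u^{p-1}.
\]
If $M$, $b$ and $\|u_0\|_\infty$ are at most one, the Moser--Alikakos iteration \cite{Al} therefore bounds $u$ by an absolute constant. The general case reduces to this one by passing to $\lambda^{-1}u(\ell^2t/\lambda,\ell x)$, where $\lambda=\max\{\|u_0\|_\infty,(Mb^3)^{1/4}\}$ and $\ell^3=M/\lambda$; the drift is then multiplied by $\ell/\lambda$. Hence $K\lesssim1+b^{3/4}\lesssim1+K^{1/2}$, uniformly in $T$. This proves the boundedness assertions and the estimate for $j$. Bounded weak solutions of the porous medium equation with bounded drift satisfy a uniform interior H\"older estimate \cite{HZ}.

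The regularity of weak solutions justifies the identity
\[
-\frac{\mathrm d}{\mathrm dt}\mathcal H=\int u|\nabla(u-v)|^2+\|\partial_tv\|_2^2 ,
\]
and $\mathcal H=\int e+\frac12\|\nabla w\|_2^2$ is bounded below. Since $\Delta w=-\partial_tv$, we have $\int u|\nabla w|^2\lesssim\|\nabla w\|_6^2\lesssim\|\partial_tv\|_2^2$. So $D$ is integrable and $\|\nabla w\|_2$ is bounded.

Formula \eqref{eq:duhamel} follows from $\partial_tw-\Delta w=\partial_t\Phi$ and $\partial_t\nabla\Phi=\bK_0j$. As $\|\bK_sj\|_2\lesssim(1+s)^{-3/4}D^{1/2}$, the $L^2$ norm of the integral in \eqref{eq:duhamel} is bounded by a convolution of two square integrable functions of time. Thus $\|\nabla w(t)\|_2\to0$. Then $\|w\|_6\to0$, and $\|w\|_\infty\to0$ because $\nabla w$ is bounded.
\end{proof}

For a bounded Lipschitz function $\psi$ on $\R^3$, let $C_\psi=\psi\Phi-G*(\psi u)$. Then
\begin{equation}\label{eq:comm}
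\nabla C_\psi(x)=\int\big[G(x-y)\nabla\psi(x)+(\psi(x)-\psi(y))\nabla G(x-y)\big]u(y)\dd y ,
\end{equation}
so $|\nabla C_\psi|\le2\|\nabla\psi\|_\infty\Phi$. The functions $\int\psi u$ and $\int\psi e$ are locally absolutely continuous in time, with
\begin{equation}\label{eq:balance}
\frac{\mathrm d}{\mathrm dt}\int\psi u=\int j\cdot\nabla\psi,\qquad
\frac{\mathrm d}{\mathrm dt}\int\psi e=\int j\cdot\Big(\psi\nabla\mu+\mu\nabla\psi+\frac12\nabla C_\psi\Big).
\end{equation}
Indeed, the first variation of $\int\psi e$ is $\psi\mu+\frac12C_\psi$. The chain rule holds for $\int\psi u^2$ because $u\in L^2_tW^{1,2}_x$ and $\partial_tu\in L^2_tW^{-1,2}_x$, and for $\int\psi u\Phi$ by regularizing $G$. Taking $\psi=1$, we see that $\int e(t)$ has a limit $E_\infty$ as $t\to\infty$.

\subsection{Limit profiles}
By Newton's theorem and \eqref{eq:stat},
\begin{equation}\label{eq:mustat}
U_m-V_m=-\frac{m}{4\pi\max\{|x|,\pi\}},\qquad \max U_m=U_m(0)=\frac m{4\pi^2}.
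\end{equation}

\begin{lemma}[Limit profiles]\label{lem:profile}
Let $t_n\to\infty$ and $x_n\in\R^3$. Along a subsequence, $(u,\Phi)(t_n,x_n+\cdot)$ converges locally uniformly to a translate of $(U_m,V_m)$, for some $m\in[0,M]$. In particular, $\limsup_{t\to\infty}\sup_x\mu(t,x)\le0$.
\end{lemma}

\begin{proof}
By equicontinuity we may change $t_n$ by $o(1)$ so that $D(t_n)\to0$, and extract a locally uniform limit $\bar u$. The potentials converge to $G*\bar u$ in $C^1_{\rm loc}$, and $\frac12\nabla\bar u^2=\bar u\nabla G*\bar u$. By \cite[Theorem 2.2]{CHVY}, a nonnegative solution of this equation with $\bar u\in L^1\cap L^\infty$ and $\bar u^2\in W^{1,2}_{\rm loc}$ is radially nonincreasing about some point. On its positivity set, $\bar u-G*\bar u$ is constant and hence $\Delta\bar u+\bar u=0$. As $\bar u$ is continuous, it is a translate of some $U_m$. The last assertion follows from \eqref{eq:mustat}.
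\end{proof}

Let $Q_t(r)=\sup_z\int_{B(z,r)}u(t)$ be the concentration function.

\begin{prop}[Reduction to concentration]\label{prop:reduction}
The two convergence statements of Theorem \ref{thm:main} hold if
\begin{equation}\label{eq:conc}
\sup_{r>0}\ \limsup_{t\to\infty}Q_t(r)=M .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:conc}, there are limit profiles $U_m$ with $m$ arbitrarily close to $M$. Since $\mu$ is bounded, \eqref{eq:mustat} gives $E_\infty=-m^2/(8\pi^2)+O(M-m)$ for each of them. So $E_\infty=-M^2/(8\pi^2)$.

Let $z(t)$ be a maximum point of $u(t)$, and let $t_n\to\infty$. Along a subsequence, $u(t_n,z(t_n)+\cdot)\to U_m$ locally uniformly. Any other limit profile along these times has no greater height, and hence mass at most $m$. By \eqref{eq:mustat}, $\liminf_n\inf_x\mu(t_n,x)\ge-m/(4\pi^2)$. Thus $E_\infty\ge-Mm/(8\pi^2)$, which forces $m=M$. As no mass is lost, the convergence holds in $L^1$, and by equicontinuity in $L^\infty$. Consequently $\Phi(t,z(t)+\cdot)\to V_M$ uniformly, with gradients converging in $L^2$. Lemma \ref{lem:apriori} transfers this to $v=\Phi-w$.
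\end{proof}

\section{Properties of densities with small dissipation}\label{sec:static}
From here on, $\Lambda$ is a sufficiently large length scale, and
\begin{equation}\label{eq:f}
R=\Lambda^{1/30},\qquad f(t)=\max\{D(t)^{1/2},\Lambda^{-3/2}\}.
\end{equation}
Implicit constants depend neither on $\Lambda$ nor on time. In this section we fix a time $t\ge1$ at which $u\in W^{1,2}$. Then $u$ is continuous, tends to zero at infinity, and satisfies
\[
\int u|\nabla\mu|^2\le f^2,\qquad\int u|\nabla\mu|\lesssim f .
\]

\subsection{The rod inequality}
Equip $\Gamma=\{p=(x,\lambda):0<\lambda<u(x)\}$ with Lebesgue measure, and fix $\omega\in S^2$. The \emph{rod} through $(x,\lambda)$ is the component of $\{u>\lambda\}\cap(x+\R\omega)$ that contains $x$, labelled by its height $\lambda$. The rods partition $\Gamma$.

Given a measurable family $\calL$ of rods, we break each rod of $\calL$ into its single points. These points and the unbroken rods are called \emph{pieces}. Let $c=c(p)$ be the $\omega$-coordinate of the midpoint of the piece containing $p$, and write $c'=c(p')$. Let $d=d(p,p')$ be the diameter in $\R^3$ of the union of the two pieces. Finally, let $u_\calL(x)$ be the measure of the set of $\lambda$ for which the rod through $(x,\lambda)$ belongs to $\calL$.

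\begin{lemma}[Rod inequality]\label{lem:rod}
For every bounded, nondecreasing Lipschitz function $g$,
\begin{equation}\label{eq:rod}
\frac1{8\pi}\iint_{\Gamma\times\Gamma}\frac{(g(c)-g(c'))(c-c')}{d^3}\dd p\dd p'
\le\int_\Gamma g(c)\,\partial_\omega\mu(x)\dd p+\int g'(x\cdot\omega)\,u\,u_\calL\dd x .
\end{equation}
If, for every $\omega$, all rods in $\calL$ are longer than $\ell$, then
\begin{equation}\label{eq:long}
\int_{S^2}u_\calL(x)\dd\omega\lesssim\ell^{-3}\int_{\ell/4<|x-y|\le\ell/2}u(y)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
At both ends of a rod $I$ of height $\lambda$ we have $u=\lambda$. Hence, on almost every line, $\int_Ig(c)\partial_\omega u$ vanishes if $I\notin\calL$, and equals $-\int_Ig'(x\cdot\omega)(u-\lambda)$ if $I\in\calL$. The right-hand side of \eqref{eq:rod} is therefore at least
\[
-\int_\Gamma g(c)\partial_\omega\Phi\dd p=\frac1{8\pi}\iint(g(c)-g(c'))\frac{(x-x')\cdot\omega}{|x-x'|^3}\dd p\dd p' .
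\]
Since $c$ is constant on pieces, we may average the kernel over $x$ and $x'$ in their respective pieces. Suppose that these lie on lines at distance $b>0$, and that $c\ge c'$. The variable $X=(x-x')\cdot\omega$ has a unimodal law, symmetric about $c-c'$. So $h(X)$ has nonnegative mean whenever $h$ is odd and nonnegative on $[0,\sup|X|]$. This applies to $h(X)=X(X^2+b^2)^{-3/2}-X/d^3$. The averaged kernel is thus at least $(c-c')/d^3$, which proves \eqref{eq:rod}.

If the rod through $(x,\lambda)$ is longer than $\ell$, then $\lambda<u(x+s\omega)+u(x-s\omega)$ for all $0<s<\ell/2$. The same bound holds for $u_\calL(x)$. Averaging over $s\in(\ell/4,\ell/2)$ and $\omega$ gives \eqref{eq:long}.
\end{proof}

The integrand on the left of \eqref{eq:rod} is nonnegative. We will use the following lower bound for it twice. If the pieces through $(x,\lambda)$ and $(x',\lambda')$ have length at most $\ell$, and $|x-x'|\ge2\ell$, then
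\begin{equation}\label{eq:pair}
d\le2|x-x'|,\qquad\text{and}\qquad|c-c'|\ge\tfrac14|x-x'|\quad\text{if }|(x-x')\cdot\omega|\ge\tfrac34|x-x'| .
\end{equation}
The last condition holds for a quarter of all directions.

\subsection{Separation of mass}
Let $S_r(x)=\{y:r<|x-y|\le2r\}$, and define
\[
Z(r)=\sup_z\frac1{r^2}\int_{B(z,r)}u(x)\,u(S_r(x))\dd x .
\]

\begin{lemma}[Separation]\label{lem:sep}
For every $N$ there is $C_N$ such that $Z(r)\le C_N(f+r^{-N})$ for all $r\ge1$.
\end{lemma}

\begin{proof}
By translation, consider $z=0$. Put $\ell=r/2$, let $\calL$ consist of the rods that are longer than $\ell$ and meet $B(0,3r)$, and let $g(s)$ be $s/r$ truncated at $\pm4$. All pieces meeting $B(0,3r)$ have length at most $\ell$. By \eqref{eq:pair}, the $\omega$-average of the left-hand side of \eqref{eq:rod} is at least a constant times $r^{-2}\int_{B(0,r)}u(x)u(S_r(x))\dd x$. The function $g'(x\cdot\omega)u_\calL(x)$ vanishes outside $B(0,5r)$. So \eqref{eq:long} bounds the average of the right-hand side by a constant times
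\[
f+r^{-4}\int_{B(0,5r)}u(x)\,u(S_{r/8}(x))\dd x .
\]
Hence $Z(r)\lesssim f+r^{-2}Z(r/8)$. Starting from $Z(r)\le M^2r^{-2}$, the claim follows by induction on $N$.
\end{proof}

With $N=45$ we obtain $Z(r)\lesssim f$ for $r\ge R$. Summation over dyadic distances gives
\begin{equation}\label{eq:sep}
u\big(B(z,\rho)\big)\;u\big(B(z,2r)\setminus B(z,\rho+R)\big)\lesssim r^2f\qquad(\rho\le5R,\ r\ge R).
\end{equation}
Next, set
\[
\far(x)=\int_{|x-y|>R}\frac{u(y)}{|x-y|}\dd y,\qquad\varrho=\far+\mu_++R^2f^{1/2}.
\]

\begin{lemma}[Pointwise bounds]\label{lem:point}
If $f\le1$, then $\|\mu_+\|_9\lesssim f^{2/3}$ and $\int u\varrho^2\lesssim R^4f$. Moreover,
\begin{equation}\label{eq:point}
\Phi(x)\lesssim u(B(x,R))+\far(x)+f^{2/3},\qquad u(x)+\Phi(x)\lesssim u(B(x,R))+\varrho(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu_+\le u$, we have $\|\nabla\mu_+^{3/2}\|_2\lesssim f$. Sobolev's inequality gives the first bound, and then $\int u\mu_+^2\lesssim f^{4/3}$. Cover $\R^3$ by balls $B(z_n,r)$ centred on a lattice of spacing $r$. For $r\ge R$,
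\[
\int u(x)\Big(\frac{u(S_r(x))}r\Big)^2\dd x\le\sum_nu(B(z_n,3r))\,Z(r)\lesssim\min\{f,r^{-2}\}.
\]
Adding the square roots over $r=2^kR$, we find $\int u\far^2\lesssim f\log^2\Lambda$. This proves the bound for $\varrho$.

As $-\Delta\Phi=u\le\Phi+\mu_+$, the local maximum principle \cite[Theorem 8.17]{GT} and Minkowski's inequality give
\[
\Phi(x)\lesssim\|\Phi\|_{L^2(B(x,1))}+\|\mu_+\|_9\lesssim\int\frac{u(y)}{1+|x-y|}\dd y+f^{2/3}.
\]
Both inequalities in \eqref{eq:point} follow.
\end{proof}

\subsection{Clusters}
We now show that $\mu$ is almost constant on a cluster, and that the dipole moment of $e$ about the centre of mass of the cluster almost vanishes.

\begin{lemma}[Cluster estimates]\label{lem:cluster}
Let $f\le1$ and $z\in\R^3$, and write $B_a=B(z,aR)$. Suppose that $m:=u(B_5)>0$ and $u(B_{10})\lesssim m$. Let $\mathbf 1_{B_7}\le\chi\le\mathbf 1_{B_8}$, and let $\bar x$ and $\bar\mu$ be the averages of $x$ and $\mu$ with respect to $\chi u$. Then
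\begin{align}
\int\chi u(\mu-\bar\mu)^2+\bar\mu^2\,u(B_8\setminus B_6)&\lesssim R^5mf+\int_{B_8}u\varrho^2,\label{eq:poinc}\\
\Big|\int\chi\,(x-\bar x)\,e\dd x\Big|&\lesssim R^4f+\frac Rm\int_{B_8}u\varrho^2.\label{eq:dipole}
\end{align}
\end{lemma}

\begin{proof}
Let $z=0$. If $\varrho>m$ on all of $B_8$, then \eqref{eq:point} gives $|\mu|\lesssim\varrho\le\varrho^2/m$ there, and both estimates follow. So assume that $\varrho(x_0)\le m$ for some $x_0\in B_8$. In particular $R^4f\le m^2$. By \eqref{eq:sep},
\begin{equation}\label{eq:moat}
u(B_{10}\setminus B_6)\lesssim n:=\frac{R^2f}m\le\frac m{R^2},\qquad\int_{\R^3\setminus B_{10}}\frac{u(y)}{|y|^2}\dd y\lesssim\frac fm\log\Lambda .
\end{equation}

\emph{Step 1: Amplitude.} On $B_8$ we have $\far\lesssim m+\far(x_0)\lesssim m$, and hence $\Phi\lesssim m$ by \eqref{eq:point}. The set $E=B_8\cap\{\mu>m\}$ has measure $|E|\lesssim f^6m^{-9}\le mf$. On $B_8\setminus E$ we have $u+|\mu|\le C_1m$. It follows that $|\bar\mu|\lesssim m$, so the second term in \eqref{eq:poinc} is $O(m^2n)=O(R^2mf)$. Since $u\lesssim m+\mu_+$ on $B_8$ and $\|\mu_+\|_9\lesssim m$, we also have
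\begin{equation}\label{eq:field}
\int_{B_8}\Big(\frac1{|x-y|}+\frac1{|x-y|^2}\Big)u(y)\dd y\lesssim m\qquad\text{for all }x\in\R^3 .
\end{equation}

\emph{Step 2: The rods are almost centred.} Fix $\omega$ and take $\calL=\emptyset$. Let $A\subset\Gamma$ be the union of the rods contained in $B_7$, and let $u_A\le u$ be its $x$-marginal. A rod that meets $B_6$ and leaves $B_7$ has length at most $12R$ in $B_6$ and at least $R$ in $B_7\setminus B_6$. Therefore
\begin{equation}\label{eq:rest}
\int_{B_{10}}(u-u_A)\lesssim n ,
\end{equation}
and $|A|\ge m/2$ since $\Lambda$ is large. Let $s$ be a median of $c$ on $A$. We apply \eqref{eq:rod} to Lipschitz approximations of $g=\operatorname{sign}(\cdot-s)$, and keep only the pairs in $A\times A$. This gives $R^{-3}|A|\int_A|c-s|\lesssim f$, that is, $\int_A|c-s|\lesssim Rn$. Moreover,
\[
(\bar x\cdot\omega-s)\int\chi u=\int_A(c-s)+O(Rn)=O(Rn).
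\]
Hence
\begin{equation}\label{eq:centred}
\int_A|c-\bar x\cdot\omega|\dd p\lesssim Rn .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:poinc}.} For $x,y\in B_8\setminus E$ we have $u(x)u(y)\lesssim m\min\{u(x),u(y)\}$. Thus
\begin{gather*}
m\int\chi u(\mu-\bar\mu)^2\le\iint_{B_8\times B_8}u(x)u(y)|\mu(x)-\mu(y)|^2\lesssim m|E|+m^2X,\\
X:=\int_0^\infty\iint_{x,y\in B_8\cap\{u>\lambda\}}\min\{|\mu(x)-\mu(y)|,m\}\dd x\dd y\dd\lambda .
\end{gather*}
Write $y=x+r\omega$ with $r\in\R$, so that $\mathrm dy=2\pi r^2\dd r\dd\omega$ and $|r|\le16R$. For fixed $\omega$ there are three kinds of pairs $(x,\lambda)$, $(y,\lambda)$.
\begin{itemize}
\item If they lie on the same rod $I$, then $|\mu(x)-\mu(y)|\le\int_I|\partial_\omega\mu|$. These pairs contribute $O(R^4f)$.
\item The remaining pairs with a point outside $A$ contribute $O(mR^3n)$, by \eqref{eq:rest}.
\item If they lie on distinct rods of $A$, these are disjoint intervals of one line, so $|r|\le2|c-c'|$. By \eqref{eq:centred}, such pairs contribute $O(mR^2\cdot Rn)$.
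\end{itemize}
So $X\lesssim R^5f$, which proves \eqref{eq:poinc}.

\emph{Step 4: Proof of \eqref{eq:dipole}.} Let $\varphi=\chi\,(x-\bar x)\cdot\omega$. In $\frac12\int\varphi u^2=\int_\Gamma\lambda\varphi(x)\dd p$, the heights $\lambda>C_1m$ contribute $O(R|E|)$. The other heights contribute $O(mRn)$, by \eqref{eq:centred} on $A$ and by \eqref{eq:rest} off $A$. Both terms are $O(R^3f)$.

Now consider $\int\varphi u\Phi=\iint\varphi(x)G(x-y)u(x)u(y)$. As $\int\varphi u=0$, we have $|G*(\varphi u)(y)|\lesssim R^2m|y|^{-2}$ for $y\notin B_{10}$. By \eqref{eq:moat}, these $y$ contribute $O(R^2f\log\Lambda)$. In the remaining integral we replace $u$ by $u_A$, first in $y$ and then in $x$. By \eqref{eq:field} and \eqref{eq:rest}, this costs $O(Rmn)$. We are left with
\[
P=\iint k(x,y)u_A(x)u_A(y),\qquad k(x,y)=\Big(\frac{x+y}2-\bar x\Big)\cdot\omega\;G(x-y).
\]
Let $u_A^*$ be the reflection of $u_A$ in the plane $(x-\bar x)\cdot\omega=0$. The kernel $k$ is symmetric and changes sign when both variables are reflected. Hence
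\[
2P=\int(u_A-u_A^*)\,\tilde k,\qquad\tilde k(x)=\int k(x,y)(u_A+u_A^*)(y)\dd y .
\]
By \eqref{eq:field}, $\tilde k$ has Lipschitz constant $O(Rm)$ on $B_{25}$. The mirror image of a rod is its translate by $2(\bar x\cdot\omega-c)\omega$. So \eqref{eq:centred} gives $|P|\lesssim Rm\cdot Rn=R^4f$. Since $\omega$ was arbitrary, \eqref{eq:dipole} follows.
\end{proof}

\section{The effective density}\label{sec:eff}
In accordance with \eqref{eq:balance}, we write
\begin{equation}\label{eq:dtnu}
\langle\partial_t\nu,\psi\rangle=\int j\cdot\nabla\psi-\int j\cdot\Big(\psi\nabla\mu+\mu\nabla\psi+\frac12\nabla C_\psi\Big).
\end{equation}
The next proposition is the central estimate of the paper. We will often use that $\Lambda^{-1/2}f\le\Lambda f^2$ and $\Lambda^{-2}\le\Lambda f^2$.

\begin{prop}[Effective balance law]\label{prop:eff}
Let $1\le t_0<t_1$. Let $(\psi_t)_{t\in[t_0,t_1]}$ be a measurable family of functions with
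\begin{equation}\label{eq:hyp}
|\psi_t|\lesssim\Lambda,\quad|\nabla\psi_t|\le1,\quad|\nabla^2\psi_t|\lesssim\Lambda^{-3/4},\quad
\|\nabla\psi_{t'}-\nabla\psi_t\|_\infty^2\lesssim\Lambda^{1/2}\int_t^{t'}f^2\quad(t<t').
\end{equation}
Then
\[
\int_{t_0}^{t_1}\Big(\langle\partial_t\nu,\psi_t\rangle+\int u\nabla\mu\cdot\nabla\psi_t\Big)\dd t=O(\mathcal R),\qquad\mathcal R:=\Lambda\int_{t_0}^{t_1}f^2\dd t+\Lambda^{2/3}.
\]
\end{prop}

The proof consists of two lemmas, both under these hypotheses. They involve the matrix fields
\[
\bT(x)=\frac1{8\pi|x|}\Big(\mathrm{Id}-\frac{x\otimes x}{|x|^2}\Big),\qquad\bS=\mu\,\mathrm{Id}+2\,\bT*u .
\]
Note that $|\bS|\lesssim u+\Phi$. Since $\bT=\nabla^2|x|/(8\pi)$ has symbol $\xi\otimes\xi/|\xi|^4$, convolution with $\bT$ equals $\int_0^\infty\bK_s\dd s$.

\subsection{The memory of the signal}

\begin{lemma}[Instantaneous drag]\label{lem:memory}
With $b(t)=u(t)\nabla\psi_t$,
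\[
\int_{t_0}^{t_1}\!\!\int b\cdot\nabla w=\int_{t_0}^{t_1}\!\!\int j\cdot(\bT*b)+O(\mathcal R).
\]
\end{lemma}

\begin{proof}
Insert \eqref{eq:duhamel}. Since $\|e^{s\Delta}\nabla w(t_0)\|_\infty\lesssim s^{-3/4}$, the first term contributes at most a constant times
\[
(t_1-t_0)^{1/4}\le(t_1-t_0)\Lambda^{-2}+\Lambda^{2/3}\le\mathcal R .
\]
With $(\cdot,\cdot)$ the $L^2$ pairing, it remains to compare
\[
\int_{t_0}^{t_1}\!\!\int_0^{t_1-t}\big(b(t+s),\bK_sj(t)\big)\dd s\dd t\qquad\text{and}\qquad\int_{t_0}^{t_1}\!\!\int_0^\infty\big(b(t),\bK_sj(t)\big)\dd s\dd t .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:kernel}
|(a,\nabla^n\bK_sj)|\lesssim s^{-n/2}(1+s)^{-3/2}\big(\|a\|_1+\|a\|_2\big)f\qquad(n=0,1).
\end{equation}
In either integral, the range $s>\min\{\Lambda,t_1-t\}$ therefore contributes at most a constant times
\[
\int_{t_0}^{t_1}\frac{f(t)\dd t}{(1+\min\{\Lambda,t_1-t\})^{1/2}}\lesssim\Lambda^{-1/2}\int f+\Big(\log\Lambda\int f^2\Big)^{1/2}\lesssim\mathcal R .
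\]
For the other $s$, write
\[
b(t+s)-b(t)=u(t+s)(\nabla\psi_{t+s}-\nabla\psi_t)+(u(t+s)-u(t))\nabla\psi_t .
\]
We use \eqref{eq:hyp} for the first summand. For the second, we use the continuity equation with the test function $\nabla\psi_t\cdot\bK_sj(t)$. Then \eqref{eq:kernel} gives
\[
\big|\big(b(t+s)-b(t),\bK_sj(t)\big)\big|\lesssim f(t)\bigg[\frac{\Lambda^{1/4}}{(1+s)^{3/2}}\Big(\int_t^{t+s}f^2\Big)^{1/2}+\frac1{s^{3/2}}\int_t^{t+s}f\bigg].
\]
By the Cauchy--Schwarz inequality, the integral over $t\in[t_0,t_1-s]$ is at most a constant times $\big(\Lambda^{1/4}(1+s)^{-1}+s^{-1/2}\big)\int f^2$. Integration over $s<\Lambda$ yields $O(\Lambda^{1/2}\int f^2)$.
\end{proof}

\subsection{Cancellation of the drag}

\begin{lemma}[Cancellation]\label{lem:cancel}
One has $\displaystyle\int_{t_0}^{t_1}\!\!\int j\cdot\bS\nabla\psi_t=O(\mathcal R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Time windows.} Let $\delta=\Lambda^{-1/3}$ and $\sigma(t)=\int_{t_0}^tf$. Consider the functions
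\[
\zeta_k(t)=\big(1-|\sigma(t)/\delta-k|\big)_+,\qquad k\in\mathbb N,\quad1\le k\le\sigma(t_1)/\delta-1 .
\]
They add up to one, except on end intervals where $\int f\le3\delta$. These intervals contribute $O(1)$, because $\bS$ is bounded. The supports of the $\zeta_k$ have bounded overlap. So it suffices to take one function $\zeta=\zeta_k$, with support $\calT$, and to prove
\begin{equation}\label{eq:window}
\int_\calT\zeta\int j\cdot\bS\nabla\psi_t\lesssim\Lambda\int_\calT f^2 .
\end{equation}
We have $\int_\calT f=2\delta$ and $|\zeta'|\le f/\delta$. Choose $t_*\in\calT$ with $u(t_*)\in W^{1,2}$ and $f(t_*)\le2\operatorname{ess\,inf}_\calT f$. Put $h=\Lambda f(t_*)$, so that
\begin{equation}\label{eq:h}
\Lambda^{-1/2}\le h\le2\Lambda f(t)\qquad\text{for a.e. }t\in\calT .
\end{equation}
By \eqref{eq:hyp}, replacing $\psi_t$ by $\psi:=\psi_{t_*}$ in \eqref{eq:window} costs $O(\delta\Lambda^{1/4}(\int_\calT f^2)^{1/2})$. This is admissible, since $\delta^2\le\delta\le\Lambda^{3/2}\int_\calT f^2$.

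\emph{Step 2: Clusters.} Let $\mathcal X$ be the set of points $x$ for which $B(x,R)$ has mass at least $h$ at time $t_*$. No two of its points have a distance in $(3R,30R]$. Otherwise \eqref{eq:sep} would give $h^2\lesssim R^2f(t_*)=R^2h/\Lambda$, contrary to \eqref{eq:h}. Let $\{z_i\}$ be a maximal $30R$-separated subset of $\mathcal X$, possibly empty. It has at most $M/h$ elements, and every point of $\mathcal X$ is within $3R$ of one of them. Write $B^i_a=B(z_i,aR)$.

For a bounded Lipschitz function $\theta$, \eqref{eq:balance} shows that $(\int\theta^2u)^{1/2}$ varies by at most $2\delta\|\nabla\theta\|_\infty$ on $\calT$. We apply this to cut-offs between $B(x,R)$ and $B(x,2R)$, and note that $\delta\le\Lambda^{-1/12}h^{1/2}$. If $x\notin\bigcup_iB^i_5$, then $B(x,2R)$ does not meet $\mathcal X$ and so has mass $O(h)$ at time $t_*$. Hence, at all times in $\calT$,
\begin{equation}\label{eq:persist}
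m_i:=u(B^i_5)\ge h/2,\qquad u(B(x,R))\lesssim h\quad\text{for }x\notin\textstyle\bigcup_iB_5^i .
\end{equation}
In particular $u(B^i_{10})\lesssim m_i$, as required in Lemma \ref{lem:cluster}.

\emph{Step 3: A corrector.} Take cut-offs $\mathbf 1_{B_7^i}\le\chi_i\le\mathbf 1_{B_8^i}$ with $|\nabla\chi_i|\le1/R$. Let $\bar x_i(t)$ and $\bar\mu_i(t)$ be the averages from Lemma \ref{lem:cluster}, and define
\[
a_i=\nabla\psi(z_i),\qquad\varphi_i=\chi_i\,(x-\bar x_i)\cdot a_i,\qquad\varphi=\sum_i\varphi_i,\qquad\mathcal P(t)=2\int\varphi\,e .
\]
Then $|\varphi|\lesssim R$ and $|\nabla\varphi|\lesssim1$. Differentiating $\int\varphi_iu=0$ gives $(\bar x_i'\cdot a_i)\int\chi_iu=\int j\cdot\nabla\varphi_i$. Also $2\int\chi_ie=\bar\mu_i\int\chi_iu$. So \eqref{eq:balance} yields
\[
\mathcal P'=2\int\varphi\,j\cdot\nabla\mu+\int j\cdot\Big(2\mu\nabla\varphi+\nabla C_\varphi-\sum_i\bar\mu_i\nabla\varphi_i\Big).
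\]
Consequently
\begin{equation}\label{eq:Y}
\int j\cdot\bS\nabla\psi=\mathcal P'+\int j\cdot Y+O(Rf^2),\qquad Y:=\bS\nabla\psi-2\mu\nabla\varphi-\nabla C_\varphi+\sum_i\bar\mu_i\nabla\varphi_i .
\end{equation}

\emph{Step 4: Estimates.} We claim that, a.e.\ on $\calT$,
\begin{equation}\label{eq:claim}
\int u|Y|^2\lesssim\Lambda^2f^2,\qquad|\mathcal P|\lesssim\delta\Lambda f .
\end{equation}
If $f>1$, this follows from $|Y|\lesssim1$ and $|\mathcal P|\lesssim R$. Let $f\le1$. Since $\varphi$ is affine on $B_7^i$, formula \eqref{eq:comm} gives $\nabla C_\varphi=2(\bT*u)a_i+O(\far)$ on $B_6^i$. The terms containing $\bT*u$ cancel, and
\[
Y=(\bar\mu_i-\mu)a_i+O\big(\far+R\Lambda^{-3/4}\big)\qquad\text{on }B_6^i .
\]
Outside $\bigcup_iB^i_6$, we use \eqref{eq:point} and \eqref{eq:persist} to get
\[
|Y|\lesssim u+\Phi+\sum_i|\bar\mu_i|\mathbf 1_{B_8^i}\lesssim h+\varrho+\sum_i|\bar\mu_i|\mathbf 1_{B_8^i}.
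\]
By \eqref{eq:poinc} and Lemma \ref{lem:point}, $\int u|Y|^2\lesssim h^2+R^5f$. This is $O(\Lambda^2f^2)$ by \eqref{eq:h} and \eqref{eq:f}. Summing \eqref{eq:dipole} over the at most $M/h$ clusters, we find
\[
|\mathcal P|\lesssim R^5f/h\le\Lambda^{1/6+1/2}f=\delta\Lambda f .
\]
This proves \eqref{eq:claim}. It follows that $\int j\cdot Y$ and $\zeta'\mathcal P$ are both $O(\Lambda f^2)$. Multiplying \eqref{eq:Y} by $\zeta$ and integrating by parts in time, we obtain \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Insert $j=-u\nabla\mu-u\nabla w$ into the first term of \eqref{eq:dtnu}, and note that $\int\psi_t\,j\cdot\nabla\mu=O(\Lambda f^2)$. By Lemma \ref{lem:memory}, the quantity to be estimated equals
\[
-\int_{t_0}^{t_1}\!\!\int j\cdot\Big(\mu\nabla\psi_t+\frac12\nabla C_{\psi_t}+\bT*(u\nabla\psi_t)\Big)+O(\mathcal R).
\]
By Taylor's formula and \eqref{eq:comm}, each of the last two fields equals $(\bT*u)\nabla\psi_t+O(\Lambda^{-3/4})$. So the bracket is $\bS\nabla\psi_t+O(\Lambda^{-3/4})$, and Lemma \ref{lem:cancel} applies.
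\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}
By Lemma \ref{lem:profile}, there is $T_0\ge1$ such that $\mu\le1$ for $t\ge T_0$. We only consider such times. Then $u/2\le\nu\lesssim u$, and $\int\nu\le M_*$ for some constant $M_*$. For a large integer $k$, set
\[
L=2^k,\qquad\Lambda=k2^k,\qquad\Psi(y)=\begin{cases}y^2/(4L),&|y|\le2L,\\|y|-L,&|y|>2L,\end{cases}
\]
and define $f$ by \eqref{eq:f} with this $\Lambda$.

\subsection{A truncated first moment}
For $\omega\in S^2$, $q\in[0,1]$ and $s\ge0$, let
\[
\Theta(s)=\int\min\{\Psi(x\cdot\omega),s\}\,\nu(t,x)\dd x,\qquad H_q(s)=\Theta(s)+\frac{M_*}\Lambda\big(s-(2+q)\Lambda\big)^2 .
\]
Let $s(q)=s(t,\omega,q)$ be the smallest minimizer of $H_q$. Our functional is
\[
\calJ_k(t)=\frac1\Lambda\int_{S^2}\int_0^1\min_{s\ge0}H_q(s)\dd q\dd\omega\ \ge0 .
\]

\begin{lemma}[The truncation levels]\label{lem:cut}
The following statements hold.
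\begin{enumerate}
\item[(a)] $\Lambda\le s(q)\le(2+q)\Lambda$, and $s(q')-s(q)\ge\Lambda(q'-q)$ for $q'>q$.
\item[(b)] For every $r>0$, the mass of $u$ within distance $r$ of the planes $x\cdot\omega=\pm(s(q)+L)$ is $O(r/\Lambda)$.
\item[(c)] There is $C$ such that $s(t',\omega,q+\eta)>s(t,\omega,q)$ whenever $0<\eta\le1-q$ and $\eta^2\Lambda>C\big|\int_t^{t'}(f+\Lambda f^2)\big|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Theta$ is concave and $C^1$, with $0\le\Theta'\le M_*$. Hence minimizers are positive and satisfy
\begin{equation}\label{eq:EL}
s=(2+q)\Lambda-\frac{\Lambda}{2M_*}\Theta'(s).
\end{equation}
This gives the first part of (a). Let $s=s(q)$. For $r\le\Lambda$, comparison with $s\pm r$ gives
\[
\int\big(r-|\Psi(x\cdot\omega)-s|\big)_+\,\nu\dd x=2\Theta(s)-\Theta(s+r)-\Theta(s-r)\le2M_*r^2/\Lambda .
\]
As $|\Psi'|\le1$ and $u\le2\nu$, this proves (b) for $r\le\Lambda/2$. For larger $r$, (b) is trivial.

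By concavity of $\Theta$ and $H_q'(s)=0$, we have $H_q(s+\eta\Lambda)\le H_q(s)+M_*\eta^2\Lambda$. The difference $H_{q+\eta}-H_q$ is affine with slope $-2M_*\eta$. So, for all $\tilde s\le s$,
\[
H_{q+\eta}(s+\eta\Lambda)\le H_{q+\eta}(s)-M_*\eta^2\Lambda\le H_{q+\eta}(\tilde s)-M_*\eta^2\Lambda .
\]
By \eqref{eq:dtnu}, passing from $t$ to $t'$ changes $\Theta$ by $O(|\int_t^{t'}(f+\Lambda f^2)|)$, uniformly on $[0,3\Lambda]$. Under the condition in (c), no $\tilde s\le s$ can therefore minimize $H_{q+\eta}$ at time $t'$. This proves (c). The case $t'=t$ shows that $s(q)$ is increasing, and then \eqref{eq:EL} gives the second part of (a).
\end{proof}

\begin{lemma}[Change of scale]\label{lem:scale}
For fixed $t$, $\calJ_k(t)\to0$ as $k\to\infty$. Moreover, with a constant $c_0>0$,
\begin{equation}\label{eq:scale}
u(\{|x|>4\Lambda\})\lesssim\calJ_k,\qquad\calJ_{k+1}\le\calJ_k-\frac{c_0}k\,u(\{L\le|x|\le4\Lambda\}).
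\end{equation}
\end{lemma}

\begin{proof}
In the variable $\hat s=s/\Lambda$,
\[
\Lambda^{-1}H_q=\int\min\{\Psi(x\cdot\omega)/\Lambda,\hat s\}\,\nu\dd x+M_*(\hat s-2-q)^2 .
\]
The choice $\hat s=2+q$ and dominated convergence give the first claim. Minimizers satisfy $\hat s\ge1$. If $|x|>4\Lambda$, then $\Psi(x\cdot\omega)\ge\Lambda$ for at least half of all directions, which proves the first inequality.

When $k$ increases by one, the function $\Psi/\Lambda$ is at least halved. We keep the old minimizer $\hat s$ as a competitor. The integrand $\min\{\Psi/\Lambda,\hat s\}$ does not increase, and it drops by at least $\Psi/(2\Lambda)$ where $\Psi\le\Lambda$. If $L\le|x|\le4\Lambda$ and $|x|/8\le|x\cdot\omega|\le|x|/4$, then $L/256\le\Psi(x\cdot\omega)\le\Lambda$. Since $L/\Lambda=1/k$, the second inequality follows.
\end{proof}

\subsection{Evolution of the truncated moment}
The driving term is
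\[
\calA_k(t)=\int_{S^2}\int\Psi'(x\cdot\omega)\,u\,\partial_\omega\mu\dd x\dd\omega .
\]

\begin{prop}[Moment inequality]\label{prop:moment}
For large $k$ and $T_0\le t_0\le t_1\le t_0+8^k$,
\[
\calJ_k(t_1)-\calJ_k(t_0)\le-\frac1\Lambda\int_{t_0}^{t_1}\calA_k\dd t+C\Big(\int_{t_0}^{t_1}D\dd t+\frac1{k^2}\Big).
\]
\end{prop}

\begin{proof}
Define
\[
\psi_t(x)=\int_{S^2}\int_0^1\min\{\Psi(x\cdot\omega),s(t,\omega,q)\}\dd q\dd\omega .
\]
With $\pi_{t,\omega}(y)=|\{q\in[0,1]:s(t,\omega,q)>y\}|$, its gradient is
\[
\nabla\psi_t(x)=\int_{S^2}\omega\,\Psi'(x\cdot\omega)\,\pi_{t,\omega}(\Psi(x\cdot\omega))\dd\omega .
\]
By Lemma \ref{lem:cut}(a), $0\le\psi_t\le3\Lambda$ and $\pi_{t,\omega}$ is $\Lambda^{-1}$-Lipschitz. So $|\nabla^2\psi_t|\lesssim L^{-1}\lesssim\Lambda^{-3/4}$. By Lemma \ref{lem:cut}(c), for $t<t'$,
\[
\|\pi_{t',\omega}-\pi_{t,\omega}\|_\infty^2\lesssim\int_t^{t'}\Big(\frac f\Lambda+f^2\Big)\lesssim\Lambda^{1/2}\int_t^{t'}f^2 .
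\]
Thus \eqref{eq:hyp} holds. Using the minimizers at time $t$ as competitors at time $t'$, we get
\[
\Lambda\big(\calJ_k(t')-\calJ_k(t)\big)\le\int\psi_t\,(\nu(t')-\nu(t))\dd x .
\]
We sum this over a partition of $[t_0,t_1]$ and let the mesh tend to zero. Both $\psi_t$ and $\nabla\psi_t$ are bounded and continuous in $t$, so dominated convergence applies in \eqref{eq:dtnu}. With Proposition \ref{prop:eff}, this gives
\begin{equation}\label{eq:Jev}
\Lambda\big(\calJ_k(t_1)-\calJ_k(t_0)\big)\le\int_{t_0}^{t_1}\langle\partial_t\nu,\psi_t\rangle\dd t\le-\int_{t_0}^{t_1}\!\!\int u\nabla\mu\cdot\nabla\psi_t+C\mathcal R .
\end{equation}

For fixed $(t,\omega,q)$, put $\beta=s(q)+L$ and $g=\mathbf 1_{(\beta,\infty)}-\mathbf 1_{(-\infty,-\beta)}$. The derivative of $\min\{\Psi,s(q)\}$ is $\Psi'-g$. Since $g$ is nondecreasing, $\int g(x\cdot\omega)u\partial_\omega u\le0$. Symmetrizing the attraction term, we find
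\[
\int g(x\cdot\omega)\,u\,\partial_\omega\mu\le\iint\frac{|g(x\cdot\omega)-g(y\cdot\omega)|}{|x-y|^2}u(x)u(y)\dd x\dd y .
\]
Only pairs separated by one of the planes $x\cdot\omega=\pm\beta$ contribute. If $r/2<|x-y|\le r$, both points lie within $r$ of that plane. By Lemma \ref{lem:cut}(b), each such dyadic range contributes $O(\Lambda^{-2})$. The ranges $|x-y|>\Lambda$ and $|x-y|<\Lambda^{-2}$ also contribute $O(\Lambda^{-2})$, as $u$ is bounded in $L^1\cap L^\infty$. Averaging over $\omega$ and $q$, we obtain
\[
-\int u\nabla\mu\cdot\nabla\psi_t\le-\calA_k+C\Lambda^{-2}\log\Lambda .
\]
Insert this into \eqref{eq:Jev} and divide by $\Lambda$. The claim follows from $f^2\le D+\Lambda^{-3}$ and $8^k\Lambda^{-3}\log\Lambda+\Lambda^{-1/3}\lesssim k^{-2}$.
\end{proof}

\begin{lemma}[Attraction]\label{lem:attr}
For a.e.\ $t$, one has $\calA_k\ge-C\Lambda f^2$. For each $\alpha\in(0,M/4)$ there are $r_\alpha,c_\alpha>0$ with the following property. If $k$ is large, depending on $\alpha$, then
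\[
\calA_k\ge c_\alpha L^{-2}-C\Lambda f^2
\]
at almost all times at which $Q_t(r_\alpha)\le M-4\alpha$ and $u(B(0,L))\ge M-2\alpha$.
\end{lemma}

\begin{proof}
Let $\ell=L^{2/5}$. Apply Lemma \ref{lem:rod} with $g=\Psi'$ and with $\calL$ the family of all rods longer than $\ell$, and average over $\omega$. Replacing $g(c)$ by $g(x\cdot\omega)$ on the right of \eqref{eq:rod} costs $O(\ell f/L)$. By \eqref{eq:long}, the last term in \eqref{eq:rod} is $O(\ell^{-3}/L)$. Both errors are $O(\Lambda f^2)$, because $L^{-3/5}\lesssim\Lambda^{-1/2}$ and $L^{-11/5}\lesssim\Lambda^{-2}$. On the left we use \eqref{eq:pair} and $g'=1/(2L)$ on $[-2L,2L]$. This gives, with a constant $c_1>0$,
\[
\calA_k\ge c_1L^{-2}\,\Pi-C\Lambda f^2,\qquad\Pi:=\iint_{x,y\in B(0,L),\ |x-y|\ge2\ell}u(x)u(y)\dd x\dd y .
\]
The first assertion follows. So does the second if $Q_t(2\ell)\le M-3\alpha$, since then $\Pi\ge(M-2\alpha)\alpha$.

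Suppose that $Q_t(2\ell)>M-3\alpha$. In a ball of radius $2r$ and mass $m$, the pairs at distance greater than $r$ have mass at least $m(m-Q_t(r))$. By Lemma \ref{lem:sep} with $N=3$, it follows that
\[
Q_t(2r)^2-Q_t(r)^2\lesssim r^2f+r^{-1}\qquad(r\ge1).
\]
Summing over dyadic $r$ between $r_\alpha$ and $2\ell$, we get $\alpha^2\le C(\ell^2f+r_\alpha^{-1})$. Choose $r_\alpha\ge1$ so that $C/r_\alpha\le\alpha^2/2$. Then $f\gtrsim\alpha^2L^{-4/5}$, and so $\Lambda f^2\ge L^{-2}$ for large $k$. In this case the second assertion follows from the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Step 1: A confinement estimate.} Fix $\alpha\in(0,M/4)$. Consider any times $T_0\le t_{k_0}\le t_{k_0+1}\le\dots$ with $t_{k+1}-t_k\le8^k$, and set
\[
\eta_k=\int_{t_k}^{t_{k+1}}D\dd t+k^{-2}.
\]
Then $\int_{t_k}^{t_{k+1}}f^2\le\eta_k$. Proposition \ref{prop:moment}, the first part of Lemma \ref{lem:attr} and \eqref{eq:scale} give
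\[
\calJ_k(t)\le\calJ_{k_0}(t_{k_0})+C\int_{t_{k_0}}^\infty D\dd t+\frac C{k_0}\qquad(k\ge k_0,\ t_k\le t\le t_{k+1}).
\]
We choose first $t_{k_0}$ and then $k_0$ large. By Lemma \ref{lem:scale}, we can achieve
\begin{equation}\label{eq:confine}
\int_{|x|>4k2^k}u(t)\dd x\le\alpha\qquad(k\ge k_0,\ t_k\le t\le t_{k+1}),
\end{equation}
regardless of how the later times are chosen.

\emph{Step 2: Concentration.} Suppose that \eqref{eq:conc} fails. Then there is $\alpha\in(0,M/4)$ such that $Q_t(r_\alpha)\le M-4\alpha$ for all large $t$. Choose $t_{k_0}$ and $k_0$ as in Step 1, so large that this holds for $t\ge t_{k_0}$ and that Lemma \ref{lem:attr} applies. Given $t_k$, let $t_{k+1}$ be the first time in $[t_k,t_k+8^k]$ at which
\[
u(\{2^k\le|x|\le4k2^k\})\ge\alpha .
\]
If there is no such time, let $t_{k+1}=t_k+8^k$.

In the first case, passing from $\calJ_k$ to $\calJ_{k+1}$ at time $t_{k+1}$ lowers the functional by at least $c_0\alpha/k$, by \eqref{eq:scale}. In the second case, \eqref{eq:confine} shows that $u(B(0,2^k))\ge M-2\alpha$ throughout $[t_k,t_{k+1}]$. Then Lemma \ref{lem:attr} and Proposition \ref{prop:moment} give a decrease by $8^kc_\alpha L^{-2}\Lambda^{-1}=c_\alpha/k$, up to the error $C\eta_k$. In both cases,
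\[
\calJ_{k+1}(t_{k+1})\le\calJ_k(t_k)-\frac{\min\{c_0\alpha,c_\alpha\}}k+C\eta_k .
\]
The series $\sum\eta_k$ converges and $\sum1/k$ diverges. This contradicts $\calJ_k\ge0$. Hence \eqref{eq:conc} holds, and Proposition \ref{prop:reduction} gives the convergence of $u$ and $v$.

\emph{Step 3: The remaining assertions.} Use \eqref{eq:confine} with $\alpha=M/8$ and $t_{k+1}=t_k+8^k$. Then $t_k$ is comparable to $8^k$, and $|z(t)|\le4k2^k+\pi$ on $[t_k,t_{k+1}]$ for large $k$. So $|z(t)|=O(t^{1/3}\log t)$.

Finally, let $|\xi|^2\le1/t$. By Duhamel's formula, the Fourier transform of $v(t)-e^{t\Delta}v_0$ has modulus at most $(1-e^{-1})M|\xi|^{-2}$. That of any translate of $V_M$ has modulus $(M+o(1))|\xi|^{-2}$ as $t\to\infty$. By Plancherel's theorem, the gradients of these two functions differ in $L^2$ by at least a constant times
\[
\Big(\int_{|\xi|^2\le1/t}|\xi|^{-2}\dd\xi\Big)^{1/2}=\sqrt{4\pi}\;t^{-1/4}.
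\]
Since $\|\nabla e^{t\Delta}v_0\|_2\lesssim t^{-1/2}$, this proves \eqref{eq:slow}.\qed

\end{document}
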